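\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Dade}{\mathscr{D}}

\title{Evseev's refinement of the Alperin--McKay conjecture: $p$-solvable groups and a counterexample in characteristic $2$}
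\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setlength{\parskip}{8pt}

\newpage

\begin{abstract}
Verifications of the Alperin--McKay conjecture, such as the one for alternating groups in characteristic $2$ in \cite{Den}, usually obtain their bijections by counting. Evseev \cite{Ev1} conjectured that the bijection can always be read off, up to sign, from the restriction of characters, much as the Green correspondence is read off from the restriction of modules. We show that this conjecture is false in characteristic $2$. It fails for a solvable group of order $7776$, and it also fails for principal blocks. We then show that for $p$-solvable groups quaternion sections are the only source of failure. If $p$ is odd, or if $p=2$ and the defect group has no section isomorphic to $Q_8$, every block of a $p$-solvable group satisfies the strongest form of Evseev's condition, and the correspondence extends to characters of positive height.

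Sections 1 and 2 fix notation and recall what we need about the Green correspondence and the Dade group. Section 3 computes the class in the Dade group attached to a Glauberman correspondence, and section 4 turns this class into a congruence between characters. The main theorems are stated in section 5, where the positive one is proved. The counterexample occupies section 6, which can be read from the definitions alone.

We do not prove the numerical Alperin--McKay conjecture in any new case, and we leave Evseev's conjecture undecided for arbitrary groups at odd primes.
\end{abstract}

\section{General notations}

\subsubsection*{General setup}
All groups are finite, $p$ is a prime and blocks are $p$-blocks. We put $q=p$ if $p$ is odd and $q=4$ if $p=2$. We fix a complete discrete valuation ring $\cO$ of characteristic $0$, large enough for the groups under consideration, whose residue field $k$ is algebraically closed of characteristic $p$. We use \cite{Isa} for ordinary characters, and \cite{NT} and \cite{Nav} for lattices and blocks.

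\subsubsection*{Characters and blocks}
We write $\cC(H)=\mathbb{Z}\Irr(H)$. The irreducible characters of $H$ above a character $\theta$ of a normal subgroup form the set $\Irr(H|\theta)$. The defect of $\chi\in\Irr(H)$ is the integer $d(\chi)$ such that $p^{d(\chi)}=(|H|/\chi(1))_p$. For a block $B$, the set of height zero characters is $\Irr_0(B)$, and $\cC^+(B)$ is the group spanned by the irreducible characters of $B$ of positive height.

\subsubsection*{Lattices}
If a $p$-group $Q$ acts linearly on an $\cO$-module or a $k$-module $A$, then $A(Q)$ is the Brauer quotient. When $Q$ permutes a basis of $A$, the fixed basis elements give a basis of $A(Q)$. By Higman's criterion, an indecomposable lattice $U$ with vertex $Q$ satisfies $\End(U)(Q)\neq 0$, where $\End(U)=\End_{\cO}(U)$.

\subsubsection*{Intersections of defect groups}
A \emph{family} is a set $\cS$ of $p$-subgroups that is closed under taking subgroups. A lattice is \emph{$\cS$-projective} if each of its indecomposable summands has a vertex in $\cS$. Following \cite{Ev1}, we let $\cI(H,\cS)$ be the subgroup of $\cC(H)$ spanned by the $\Ind_L^H\xi$, where $\xi\in\cC(L)$ and $L\leq H$ has a Sylow $p$-subgroup in $\cS$.

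Given a $p$-subgroup $D$ of $G$, with normalizer $N$, put
\[
\cS(G,D)=\{Q \mid Q\leq D\cap D^g \text{ for some } g\in G\setminus N\}.
\]
We abbreviate $\cI(G,\cS(G,D))$ to $\cI(G)$ and $\cI(N,\cS(G,D))$ to $\cI(N)$. If no $D$ has been specified, it is understood to be a Sylow $p$-subgroup. In that case a $p$-subgroup is conjugate to a member of $\cS(G,D)$ exactly when it lies in at least two Sylow $p$-subgroups. We denote by $e_D$ the projection of $\cC(N)$ on the blocks with defect group $D$.

\subsubsection*{Coprime action}
For an irreducible character $\theta$ of a $p'$-group $K$, we write $e_\theta$ for its idempotent, in $\cO K$ or in $kK$. Let a $p$-group $P$ act on $K$. The Glauberman correspondence $\theta\mapsto\theta^*$ is a bijection from the $P$-invariant irreducible characters of $K$ to $\Irr(C_K(P))$, characterized by $\Br_P(e_\theta)=e_{\theta^*}$. It commutes with the automorphisms of $K\rtimes P$ that stabilize $P$.

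\section{The ideal $\cI$ and the Dade group}

\subsection{The ideal $\cI$}

The first two lemmas are the character-theoretic form of the Green correspondence. They are in substance contained in \cite{Ev1}, and we include their short proofs.

\begin{lem}\label{lattices}
The group $\cI(H,\cS)$ is an ideal of $\cC(H)$. It is spanned by the characters of the $\cS$-projective $\cO H$-lattices. In particular it is the direct sum of its block components.
\end{lem}
\begin{proof}
The formula $\eta\Ind_L^H\xi=\Ind_L^H(\eta_L\xi)$ shows that it is an ideal, and it is clearly spanned by characters of $\cS$-projective lattices. Conversely let $U$ be $\cS$-projective. By Brauer's induction theorem, its character is an integral combination of characters of lattices $\Ind_E^H(U_E\otimes\lambda)$, with $E$ nilpotent and $\lambda$ linear. An indecomposable summand of $U_E\otimes\lambda$ has a vertex $Q$ that is $H$-conjugate to a member of $\cS$. The subgroup $QO_{p'}(E)$ is subnormal of $p$-power index in $E$, so by Green's indecomposability theorem the summand is induced from it.
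\end{proof}

\begin{lem}\label{green}
Let $D$ be a $p$-subgroup of $G$ and $N=N_G(D)$. Let $b$ be a block of $N$ with defect group $D$, and let $\psi\in\Irr(b)$.
\begin{enumerate}
\item We have $\Ind_N^G\cI(N)\subseteq\cI(G)$ and $e_D\Res_N^G\cI(G)\subseteq\cI(N)$.
\item We have $e_D\Res_N^G\Ind_N^G\psi\equiv\psi \bmod \cI(N)$.
\item Modulo $\cI(G)$, the character $\Ind_N^G\psi$ equals its component in $b^G$.
\item If $D$ is a Sylow $p$-subgroup, then $e_D=1$ and $\Ind_N^G\Res_N^G\eta\equiv\eta \bmod\cI(G)$ for all $\eta\in\cC(G)$.
\item The degree of an element of $\cI(G)$ is divisible by $p|G:D|_p$. The same holds with $N$ in place of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\cS=\cS(G,D)$. This family is $N$-stable and consists of proper subgroups of $D$, which gives 5. An indecomposable lattice in a block of $N$ with defect group $D$ has its vertices inside $D$. Such a vertex is therefore in $\cS$ as soon as it lies in some $D^g$ with $g\notin N$. Parts 1 and 2 now follow from Mackey's formula and lemma \ref{lattices}.

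For 3, take a lattice $U$ affording $\psi$, with vertex $Q$. If $Q\in\cS$, then $\Ind_N^GU$ is $\cS$-projective. Otherwise $N_G(Q)\leq N$, and $\Ind_N^GU$ is the sum of the Green correspondent of $U$ and an $\cS$-projective lattice. The Green correspondent lies in $b^G$ by Nagao's theorem. Finally, if $D$ is a Sylow $p$-subgroup, the trivial lattices of $N$ and $G$ are Green correspondents. Hence $\Ind_N^G1\equiv 1$, and 4 follows on multiplying by $\eta$.
\end{proof}

The next definition lets us handle a signed bijection without choosing it.

\begin{definition}
Let $H\leq G$ and $X\subseteq\Irr(H)$. For $\psi\in X$ let $[\psi]$ be the class of $\Ind_H^G\psi$ in $\cC(G)/\cI(G)$. We denote by $\cM_G(X)$ the multiset of pairs $(\{[\psi],-[\psi]\},d(\psi))$, where $\psi$ runs over the members of $X$ with $[\psi]\neq0$.
\end{definition}

\begin{lem}\label{multisets}
\begin{enumerate}
\item If induction to an intermediate subgroup maps $X$ bijectively onto a set $X'$ of irreducible characters, then $\cM_G(X)=\cM_G(X')$.
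\item Let $T\leq G$. Suppose that $\cI(T)$ and $\cI(G)$ are both defined by Sylow $p$-subgroups, or both by the same subgroup $D\leq T$. Then $\cM_T(X)=\cM_T(Y)$ implies $\cM_G(X)=\cM_G(Y)$.
\item Suppose that $\cI(G)$ is defined by a Sylow $p$-subgroup, and let $A\leq Z(G)$. Then $\cI(G)$ is spanned by those of its generators $\Ind_L^G\xi$ for which $A\leq L$. An equality $\cM_G(X)=\cM_G(Y)$, for characters of subgroups containing $A$, remains true when we keep only the characters above a given character of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 holds because irreducible induction preserves defects. In part 2 we have $\Ind_T^G\cI(T)\subseteq\cI(G)$. In the first case this is because distinct Sylow $p$-subgroups of $T$ lie in distinct Sylow $p$-subgroups of $G$. In the second it is because $\cS(T,D)\subseteq\cS(G,D)$. We apply the resulting map between the quotients and discard the classes that become zero.

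For 3, replacing $L$ by $LA$ does not change the set of Sylow $p$-subgroups of $G$ that contain a given Sylow $p$-subgroup of $L$. It follows that $\cC(G)/\cI(G)$ is graded by $\Irr(A)$, and each $[\psi]$ is homogeneous.
\end{proof}

\subsection{The Dade group}

We refer to \cite{Da1} and to the survey \cite{Th}. Let $P$ be a $p$-group. A \emph{Dade $P$-algebra} is a matrix algebra $A=\End_k(M)$, where $M$ is a $kP$-module, such that $P$ permutes a basis of $A$ and $A(P)\neq0$. It has a class $[A]$ in the Dade group $\Dade(P)$, whose addition is induced by the tensor product. The class is zero exactly when the indecomposable summands of $M$ with vertex $P$ are trivial modules. If $f$ is a $P$-fixed idempotent with $\Br_P(f)\neq0$, then $[fAf]=[A]$. Restriction, inflation, tensor induction and deflation $A\mapsto A(S)$ induce homomorphisms between Dade groups.

For a nonempty finite set $X$ on which a group acts, let $\Delta_X$ be the kernel of the augmentation map $\cO X\to\cO$. By \cite{Alp} we have
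\begin{equation}\label{syzygy}
\End(\Delta_X)\oplus\cO X\oplus\cO X\cong\cO[X\times X]\oplus\cO .
\end{equation}
If $X$ is a nonempty $P$-set without fixed points, we write $\Omega_X$ for the class of $k\otimes\End(\Delta_X)$. For other $P$-sets we put $\Omega_X=0$. We also define a function $\omega_X$ on the subgroups of $P$, by $\omega_X(Q)=1$ if $X^Q\neq\emptyset$ and $\omega_X(Q)=0$ otherwise.

We use the following three results.

\begin{theorem}\label{dade}
\begin{enumerate}
\item \textup{(Dade \cite{Da1}.)} Let $P$ be cyclic. If $p$ is odd, the $\Omega_{P/F}$ with $F<P$ form a basis of $\Dade(P)$ over $\mathbb{F}_2$. If $|P|=2$, then $\Dade(P)=0$. If $|P|=q$, then $2\Omega_P=0$. In this last case, if $\End_k(M)$ is a Dade algebra whose Brauer quotients at all nontrivial subgroups are $k$, its class is $0$ when $\dim M\equiv1\bmod q$ and $\Omega_P$ when $\dim M\equiv-1\bmod q$.
\item \textup{(Bouc \cite{Bo}.)} There is a homomorphism $\Psi$ from the group of conjugation invariant, integer valued functions on the subgroups of $P$ to $\Dade(P)$, such that $\Psi(\omega_X)=\Omega_X$ for every $P$-set $X$. It commutes with restriction, inflation and deflation, where the deflation of $h$ by $S$ is $Q/S\mapsto h(Q)$. For $P_1\leq P$, the tensor induction of $\Psi(h_1)$ from $P_1$ to $P$ is the image under $\Psi$ of
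\[
Q\mapsto\sum_{g\in Q\backslash P/P_1}h_1(Q^g\cap P_1).
\]
\item \textup{(Carlson--Th\'evenaz \cite{CT}.)} An element of $\Dade(P)$ is zero if restriction followed by deflation sends it to zero on every section of $P$ that is cyclic of order $q$, elementary abelian of order $p^2$, or isomorphic to $Q_8$.
\end{enumerate}
\end{theorem}

\section{The Dade class of a Glauberman correspondence}

In this section and the next, $P$ is a Sylow $p$-subgroup of $G$, $N=N_G(P)$, and $K$ is a normal $p'$-subgroup such that $G=KN$. We put $C=C_K(P)=K\cap N$ and $\cS=\cS(G,P)$. Since $P\cap P^x=C_P(x)$ for $x\in K$, we have
\begin{equation}\label{family}
\cS=\{Q\leq P\mid C_K(Q)\neq C\}.
\end{equation}
If $\theta\in\Irr(K)$ is $P$-invariant, then $A_\theta=kKe_\theta$ is a Dade $P$-algebra, and $A_\theta(Q)=kC_K(Q)\Br_Q(e_\theta)$ for $Q\leq P$. This way of viewing the Glauberman correspondence is due to Dade \cite{Da2}.

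We need to write $[A_\theta]$ in terms of relative syzygies, using only subgroups in $\cS$ and respecting the action of $N$. We do so when $K$ is a chief factor modulo a central subgroup, first in the abelian case and then in the nonabelian case.

\begin{definition}
A $P$-invariant character $\theta\in\Irr(K)$ is \emph{admissible} if $[A_\theta]=\Psi(h)$ for a function $h$ that is invariant under the stabilizer $N_\theta$ and vanishes outside $\cS$.
\end{definition}

\subsection{The case of an abelian chief factor}

\begin{lem}\label{abelian}
Let $Z\leq K\cap Z(G)$ be such that $V=K/Z$ is an abelian chief factor of $G$. If $p=2$, assume that $P/C_P(K)$ has no section isomorphic to $Q_8$. Then every $P$-invariant $\theta\in\Irr(K)$ is admissible.
\end{lem}
\begin{proof}
The group $V$ is a vector space over $\mathbb{F}_r$ for a prime $r\neq p$. Let $\zeta\in\Irr(Z)$ lie below $\theta$. The map $(x,y)\mapsto\zeta([x,y])$ defines a $G$-invariant alternating form on $V$. Its radical and $C_V(P)$ are both $G$-stable. If either of them is $V$, then $P$ acts trivially on $A_\theta$ and we take $h=0$. So we assume that the form is nondegenerate and that $C_V(P)=0$.

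For a nondegenerate subspace $U=K_U/Z$, the algebra $A_U=kK_Ue_\zeta$ is a matrix algebra of dimension $|U|$. We have $A_V=A_\theta$ and $A_{U\perp U'}=A_U\otimes A_{U'}$. If $Q\leq P$ stabilizes $U$, then $C_U(Q)$ is nondegenerate and $A_U(Q)=A_{C_U(Q)}$, by coprime action.

Let $e$ be the order of $r$ modulo $q$. For $Q\leq P$ define
\[
h(Q)=\begin{cases}\dim C_V(Q)/e&\text{if $e$ is even,}\\ 0&\text{if $e$ is odd.}\end{cases}
\]
This is an integer. For $p=2$ we have $e\leq2$, and $C_V(Q)$ is a symplectic space. For odd $p$, a nontrivial irreducible $\mathbb{F}_r$-representation of a $p$-group has dimension divisible by $e$, so $\dim C_V(Q)\equiv\dim V\equiv\dim C_V(P)=0\bmod e$. The function $h$ is $N$-invariant, and it vanishes outside $\cS$ by \eqref{family}.

It remains to prove that $[A_V]=\Psi(h)$. Both sides are inflated from $P/C_P(K)$. By theorem \ref{dade} it suffices to compare them on a section $E=T/S$ of that group which is cyclic of order $q$ or elementary abelian of order $p^2$. On $E$ the algebra becomes $A_U$, where $U=C_V(S)$.

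For $F\leq E$ with $E/F$ cyclic, let $U_F$ be the sum of the irreducible submodules of $U$ with kernel $F$. A module and its dual have the same kernel, so $U$ is the orthogonal sum of the $U_F$. The group $E/F$ acts freely on the nonzero vectors of $U_F$. Therefore, when $e$ is even, $h$ becomes $\sum_F(\dim U_F/e)\,\omega_{E/F}$ on $E$, and the coefficients are integers for the same reasons as above. So we must check that
\[
[A_{U_F}]=\begin{cases}(\dim U_F/e)\,\Omega_{E/F}&\text{if $e$ is even,}\\ 0&\text{if $e$ is odd.}\end{cases}
\]
Both sides are inflated from $E/F$, and both vanish if $|E/F|\leq2$. Otherwise $|E/F|=q$. The Brauer quotients of $A_{U_F}$ at the nontrivial subgroups of $E/F$ are then $k$, and its simple module has dimension $r^{\dim U_F/2}$. The integer $\dim U_F$ is divisible both by $2$ and by $e$. If $e$ is odd, this gives $r^{\dim U_F/2}\equiv1\bmod q$. If $e$ is even, then $r^{e/2}\equiv-1\bmod q$, so $r^{\dim U_F/2}\equiv(-1)^{\dim U_F/e}\bmod q$. Part 1 of theorem \ref{dade} concludes.
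\end{proof}

\subsection{The case of a nonabelian chief factor}

The next lemma is the only place where we use the classification of the finite simple groups. We need the following consequence of it: if $S$ is nonabelian simple and $p\nmid|S|$, then $p$ is odd and the $p$-subgroups of $\mathrm{Aut}(S)$ are cyclic (see \cite{GLS3}, theorem 7.1.2).

\begin{lem}\label{nonabelian}
Let $Z\leq K\cap Z(G)$ be such that $K/Z$ is a nonabelian chief factor of $G$. Then every $P$-invariant $\theta\in\Irr(K)$ is admissible.
\end{lem}
\begin{proof}
Let $K_1/Z,\dots,K_n/Z$ be the simple factors of $K/Z$. By the three subgroups lemma, $K$ is the central product of the $K_i$ over $Z$. Let $\theta_i\in\Irr(K_i)$ lie below $\theta$. Then $A_\theta$ is the tensor product of the algebras $A_i=kK_ie_{\theta_i}$, and $N_\theta$ permutes these factors.

Put $P_i=N_P(K_i)$ and $\bar P_i=P_i/C_{P_i}(K_i)$. The group $\bar P_i$ acts faithfully on $K_i/Z$ by coprime action, so it is cyclic, and $p$ is odd. There are unique $c_{i,F}\in\{0,1\}$ such that
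\[
[A_i]=\sum_{F<\bar P_i}c_{i,F}\,\Omega_{\bar P_i/F}.
\]
Let $h_i$ be the inflation of $\sum_Fc_{i,F}\,\omega_{\bar P_i/F}$ to $P_i$. By uniqueness, $N_\theta$ permutes the $h_i$ as it permutes the $K_i$. So we obtain an $N_\theta$-invariant function by setting
\[
h(Q)=\sum_i h_i(Q\cap P_i),
\]
where $i$ runs over representatives of the orbits of $Q$ on $\{1,\dots,n\}$. The product of the $A_j$ over the $P$-orbit of $i$ is the algebra tensor induced from $A_i$. Hence $[A_\theta]=\Psi(h)$ by part 2 of theorem \ref{dade}.

Now let $Q\notin\cS$, so that $C_{K/Z}(Q)=C_{K/Z}(P)$. The projection of $C_{K/Z}(Q)$ on $K_i/Z$ is the centralizer of $Q\cap P_i$ in $K_i/Z$, and likewise for $P$. Thus $C_{K_i}(Q\cap P_i)=C_{K_i}(P_i)$. Let $F_0$ be the image of $Q\cap P_i$ in $\bar P_i$. Then $\bar P_i$ acts trivially on $A_i(F_0)$, so the deflation of $[A_i]$ to $\bar P_i/F_0$ is zero. This deflation is $\sum_{F\geq F_0}c_{i,F}\,\Omega_{\bar P_i/F}$, so $c_{i,F}=0$ for all $F\geq F_0$. It follows that $h_i(Q\cap P_i)=0$ for every $i$, and $h(Q)=0$.
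\end{proof}

\section{Characters above a normal $p'$-subgroup}

We keep the notation of section 3. The link between the characters above $\theta$ and those above $\theta^*$ is a multiplicity lattice $W$. When $\theta$ is admissible, $W$ differs from a lattice of rank one only by relative syzygies, and the character of each of these is $-1$ modulo $\cI$. We first isolate this argument and then apply it.

\subsection{A lemma on lattices}

\begin{lem}\label{rankone}
Let $H$ be a group with a normal Sylow $p$-subgroup $P$, and let $\mathcal{T}$ be an $H$-stable family of proper subgroups of $P$. Let $W$ be an $\cO H$-lattice such that:
\begin{enumerate}
\item $P$ permutes a basis of $\End(W)$, and $\End(W)(Q)=k$ for every $Q\leq P$ outside $\mathcal{T}$;
\item $[k\otimes\End(W)]=\Psi(h)$ for an $H$-invariant function $h$ that vanishes outside $\mathcal{T}$.
\end{enumerate}
Then the character of $W$ is congruent modulo $\cI(H,\mathcal{T})$ to $\pm\lambda$, for some linear character $\lambda$ of $H$.
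\end{lem}
\begin{proof}
Let $Q_1,\dots,Q_m$ represent the $H$-classes in $\mathcal{T}$, and put $X_j=H/Q_j$. We have $\omega_{X_j}(Q)=1$ exactly when $Q$ lies in an $H$-conjugate of $Q_j$. By triangularity, $h=\sum_jn_j\omega_{X_j}$ for some integers $n_j$. Let $W'$ be the tensor product of $W$ with $n_j$ copies of the dual of $\Delta_{X_j}$ for each $n_j>0$, and with $-n_j$ copies of $\Delta_{X_j}$ for each $n_j<0$.

By \eqref{syzygy}, $W'$ still satisfies condition 1, and now $[k\otimes\End(W')]=0$. The lattice $\Delta_{X_j}$ and its dual both afford $\Ind_{Q_j}^H1-1\equiv-1$. So the characters of $W$ and $W'$ are congruent up to sign.

Since $\End(W')(P)\neq0$, we can write $W'=W_0\oplus W_1$ with $W_0$ indecomposable of vertex $P$. The permutation $\cO P$-lattice $\End(W_0)$ has a fixed basis element, so $\End(W_0)(Q)\neq0$ for all $Q\leq P$. Condition 1 then forces $\End(W_1)(Q)=0$ for $Q\notin\mathcal{T}$. Therefore $W_1$ is $\mathcal{T}$-projective.

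As $P$ is normal, the restriction of $W_0$ to $P$ is a direct sum of conjugates of a source of $W_0$. There is only one summand, because $\End(W_0)(P)=k$. Every $P$-endomorphism of $k\otimes W_0$ lifts to $W_0$, since $P$ permutes a basis of $\End(W_0)$. So $k\otimes W_0$ is an indecomposable $kP$-module with vertex $P$, and its class in $\Dade(P)$ is zero. Hence $W_0$ has rank one, and lemma \ref{lattices} finishes the proof.
\end{proof}

\subsection{Calculation of the restrictions}

\begin{lem}\label{extension}
Let $\theta\in\Irr(K)$ be admissible. Suppose that $\theta$ extends to $\hat\theta\in\Irr(G)$ and that $\theta^*$ extends to $N$. Then $\theta^*$ has an extension $\hat\theta^*\in\Irr(N)$ such that
\[
\Res_N^G\hat\theta\equiv\pm\hat\theta^*\bmod\cI(N).
\]
\end{lem}
\begin{proof}
Let $M$ be an $\cO G$-lattice affording $\hat\theta$, and let $M^*$ be an $\cO N$-lattice affording some extension of $\theta^*$. As a $G$-algebra, $A=\End(M)$ is $\cO Ke_\theta$. The idempotent $f=e_{\theta^*}e_\theta$ is fixed by $N$. Since $C$ is a $p'$-group, we have
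\[
fM\cong M^*\otimes W,\qquad W=\Hom_{\cO C}(M^*,M),
\]
where $W$ is an $\cO[N/C]$-lattice.

Let $Q\leq P$ lie outside $\cS$. By \eqref{family} we have $A(Q)=kCe_{\theta^*}$, and $\Br_Q(f)$ is the identity of this algebra. Hence $\End((1-f)M)(Q)=0$, and the $\cO N$-lattice $(1-f)M$ is $\cS$-projective.

The group $P$ acts trivially on $\End(M^*)=\cO Ce_{\theta^*}$, and $fAf\cong\End(M^*)\otimes\End(W)$. Therefore $\End(W)$ is a permutation $\cO P$-lattice, and comparing dimensions gives $\End(W)(Q)=k$ for $Q\notin\cS$. Moreover $[k\otimes\End(W)]=[k\otimes fAf]=[A_\theta]$. So lemma \ref{rankone} applies to $W$ and $H=N/C$, and the character of $W$ is congruent to $\pm\lambda$ for a linear character $\lambda$ of $N/C$. We take for $\hat\theta^*$ the character of $M^*\otimes\lambda$.
\end{proof}

\begin{prop}\label{coprime}
If every $P$-invariant character in $\Irr(K)$ is admissible, then $\cM_G(\Irr(N))=\cM_G(\Irr(G))$.
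\end{prop}
\begin{proof}
Let $\theta\in\Irr(K)$. As $KP$ is normal in $G$, the stabilizer $P_\theta$ is a Sylow $p$-subgroup of $G_\theta$. Suppose that $P_\theta\notin\cS$. Then $C_K(P_\theta)=C$, so by the Glauberman correspondence $P_\theta$ and $P$ fix the same number of characters in $\Irr(K)$. Hence they fix the same characters, and $P_\theta=P$. So if $\theta$ is not $P$-invariant, then $P_\theta\in\cS$, and $\Irr(G|\theta)\subseteq\cI(G)$ by the Clifford correspondence.

The $G$-orbits of $P$-invariant characters $\theta$ correspond bijectively to the $N$-orbits on $\Irr(C)$, and $N_{\theta^*}=N\cap G_\theta$. By the Clifford correspondence and lemma \ref{multisets}, it is therefore enough to prove
\begin{equation}\label{fibre}
\cM_G(\Irr(N|\theta^*))=\cM_G(\Irr(G|\theta))
\end{equation}
when $\theta$ is admissible and $G$-invariant.

The characters $\theta$ and $\theta^*$ extend to $KP$ and $CP$. So the obstructions to extending them to $G$ and $N$ are classes of $p'$-order in the Schur multiplier of $G/K=N/C$. Choose a central extension of $G/K$ by a $p'$-group $A$ on which both classes vanish, and let $\tilde G$ be its pull-back to $G$. Then $K$ and $P$ embed in $\tilde G$, the assumptions of section 3 still hold, and $\theta$ is still admissible. By part 3 of lemma \ref{multisets}, applied to the trivial character of $A$, the equality \eqref{fibre} for $\tilde G$ implies it for $G$. So we may assume that both characters extend.

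Take $\hat\theta$ and $\hat\theta^*$ as in lemma \ref{extension}. By Gallagher's theorem, $\beta\mapsto\hat\theta\beta$ and $\beta\mapsto\hat\theta^*\beta$ are bijections from $\Irr(G/K)=\Irr(N/C)$ to $\Irr(G|\theta)$ and $\Irr(N|\theta^*)$. The two images of $\beta$ have the same defect. Since $\cI(N)$ is an ideal, $\Res_N^G(\hat\theta\beta)\equiv\pm\hat\theta^*\beta$. Parts 1 and 4 of lemma \ref{green} give $\Ind_N^G(\hat\theta^*\beta)\equiv\pm\hat\theta\beta\bmod\cI(G)$, which proves \eqref{fibre}.
\end{proof}

\section{Evseev's conditions for $p$-solvable groups}

We now recall the conditions introduced in \cite{Ev1}.

\begin{definition}\label{conditions}
Let $B$ be a block of $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $N=N_G(D)$. We say that $B$ satisfies:
\begin{itemize}
\item (IRC) if there are a bijection $\chi\mapsto\chi^*$ from $\Irr_0(B)$ to $\Irr_0(b)$ and signs $\varepsilon_\chi$ such that $e_D\Res_N^G\chi\equiv\varepsilon_\chi\chi^*\bmod\cI(N)$;
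\item (WIRC) if the same holds modulo $\cI(N)+\cC^+(b)$;
\item (pRes) if $e_D\Res_N^G\cC^+(B)\subseteq\cC^+(b)+\cI(N)$;
\item (pInd) if $\Ind_N^G\cC^+(b)\subseteq\cC^+(B)+\cI(G)$.
\end{itemize}
The block-free versions use a Sylow $p$-subgroup, the characters of $p'$-degree, and the span of the irreducible characters of degree divisible by $p$.
\end{definition}

\begin{rmk}
Condition (IRC) fails for certain groups whose Sylow subgroups are nonabelian and intersect trivially. Evseev therefore proposed (WIRC), together with (pRes) and (pInd), as a refinement of the McKay and Alperin--McKay conjectures for all finite groups. It implies the congruences of Isaacs and Navarro. He verified it in several special cases in \cite{Ev1}, and for all blocks of symmetric groups in \cite{Ev2}.

The McKay conjecture is now a theorem \cite{CS}. So is the Alperin--McKay conjecture for $p=2$ \cite{Ruh}, by way of the inductive condition of \cite{Spa}, whose alternating case is \cite{Den}. For $p$-solvable groups the numerical statement goes back to Okuyama--Wajima \cite{OW} and Dade \cite{Da2}, and the arithmetic refinements to Turull \cite{Tu}. These results do not give the congruences of definition \ref{conditions}.
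\end{rmk}

Our two main results are the following.

\begin{theorem}\label{positive}
Let $B$ be a block of a $p$-solvable group $G$, with defect group $D$ and Brauer correspondent $b$ in $N=N_G(D)$. If $p=2$, assume that $D$ has no section isomorphic to $Q_8$. Then there are a height preserving bijection
\[
\Irr(B)\setminus\cI(G)\longrightarrow\Irr(b)\setminus\cI(N),\qquad\chi\longmapsto\chi^*,
\]
and signs $\varepsilon_\chi$ such that
\[
\Ind_N^G\chi^*\equiv\varepsilon_\chi\chi\bmod\cI(G),\qquad
e_D\Res_N^G\chi\equiv\varepsilon_\chi\chi^*\bmod\cI(N).
\]
The two sets contain all the height zero characters, and $B$ satisfies \textup{(IRC)}, \textup{(WIRC)}, \textup{(pRes)} and \textup{(pInd)}.
\end{theorem}

\begin{theorem}\label{negative}
For $p=2$, condition \textup{(WIRC)} fails for a solvable group of order $7776$, both for a block and in its block-free version. It also fails for the principal block of some solvable group.
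\end{theorem}

Theorem \ref{positive} is proved in the rest of this section, and theorem \ref{negative} in section 6.

\subsection{The case of a Sylow subgroup}

Here $P$ is a Sylow $p$-subgroup of $G$ and $N=N_G(P)$. We reduce to the situation of section 3 by the usual Clifford theory of $p$-solvable groups, keeping track of $\cI$ and of the characters of positive height.

\begin{prop}\label{sylow}
Let $G$ be $p$-solvable. If $p=2$, assume that a Sylow $2$-subgroup of $G/Z(G)$ has no section isomorphic to $Q_8$. Then $\cM_G(\Irr(N))=\cM_G(\Irr(G))$.
\end{prop}
\begin{proof}
We argue by induction on $|G:Z(G)|$, and we may assume that $N\neq G$. Let $L/Z(G)$ be a chief factor of $G$ and put $H=LN$. Bars denote images in $G/L$, so that $\bar H=N_{\bar G}(\bar P)$. We first show that
\begin{equation}\label{intermediate}
\cM_G(\Irr(H))=\cM_G(\Irr(G)).
\end{equation}

Call a $p$-subgroup of $\bar G$ \emph{shared} if it lies in at least two Sylow $p$-subgroups of $\bar G$. Suppose that $L\leq J\leq G$ and that a Sylow $p$-subgroup of $\bar J$ is shared. Then a Sylow $p$-subgroup of $J$ lies in two Sylow $p$-subgroups of $G$, and so $\Ind_J^G\cC(J)\subseteq\cI(G)$.

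For $\varphi\in\Irr(L)$, let $\bar P_\varphi$ be the stabilizer of $\varphi$ in $\bar P$. It is the Sylow $p$-subgroup of $\bar H_\varphi$. Call $\varphi$ \emph{adapted} if $\bar P_\varphi$ is not shared. If $\varphi$ is not adapted, then $\cM_G(\Irr(H|\varphi))$ is empty by the Clifford correspondence. Suppose that no $G$-conjugate of $\varphi$ is adapted. Conjugating a Sylow $p$-subgroup of $\bar G_\varphi$ into $\bar P$, we see that it is shared, so $\cM_G(\Irr(G|\varphi))$ is empty as well.

Now let $\varphi$ be adapted. Then $N_{\bar G}(\bar P_\varphi)\leq\bar H$. Hence $\bar P_\varphi$ is a Sylow $p$-subgroup of $\bar G_\varphi$, with normalizer $\bar H_\varphi$. If $\varphi^g$ is also adapted, we can multiply $g$ by an element of $G_{\varphi^g}$ to arrange that $(\bar P_\varphi)^g=\bar P_{\varphi^g}$. This group lies in $\bar P\cap\bar P^g$ and is not shared, so $g\in H$. Thus the adapted members of a $G$-orbit form a single $H$-orbit. By the Clifford correspondence, \eqref{intermediate} reduces to
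\begin{equation}\label{adapted}
\cM_G(\Irr(H_\varphi|\varphi))=\cM_G(\Irr(G_\varphi|\varphi))
\end{equation}
for adapted $\varphi$.

Choose an isomorphism of character triples from $(G_\varphi,L,\varphi)$ to $(G_1,Z_1,\varphi_1)$ with $Z_1\leq Z(G_1)$ (see \cite{Isa}, chapter 11). It is additive, it commutes with induction between intermediate subgroups, and it shifts all defects by the same constant. The subgroup $H_1$ that corresponds to $H_\varphi$ is a Sylow normalizer of $G_1$. The group $G_1/Z(G_1)$ is a section of $G/L$, so the inductive hypothesis applies to $G_1$. With part 3 of lemma \ref{multisets} it gives
\[
\cM_{G_1}(\Irr(H_1|\varphi_1))=\cM_{G_1}(\Irr(G_1|\varphi_1)).
\]
By the same lemma, the $\varphi_1$-component of $\cI(G_1)$ is spanned by characters induced from subgroups $J_1\geq Z_1$ whose Sylow $p$-subgroups lie in two Sylow $p$-subgroups of $G_1$. If $J\leq G_\varphi$ corresponds to such a $J_1$, the Sylow $p$-subgroups of $\bar J$ are shared. So the isomorphism of triples, followed by induction to $G$, sends this component into $\cI(G)$. This proves \eqref{adapted}, and hence \eqref{intermediate}.

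If $H<G$, then $|H:Z(H)|<|G:Z(G)|$, and $\cM_H(\Irr(N))=\cM_H(\Irr(H))$ by induction. We conclude by \eqref{intermediate} and part 2 of lemma \ref{multisets}.

Suppose finally that $G=LN$. If $L/Z(G)$ were a $p$-group, we would have $L\leq PZ(G)\leq N$ and $G=N$. So it is a $p'$-group. Then $L=K\times O_p(Z(G))$, where $K$ is a normal $p'$-subgroup of $G$. We have $G=KN$, and $K/(K\cap Z(G))$ is a chief factor of $G$. By lemmas \ref{abelian} and \ref{nonabelian}, all $P$-invariant characters in $\Irr(K)$ are admissible, and proposition \ref{coprime} applies.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of theorem \ref{positive}]
We show by induction on $|G|$ that
\begin{equation}\label{blocks}
\cM_G(\Irr(b))=\cM_G(\Irr(B)),
\end{equation}
where $\cI(G)$ is now defined by $D$.

Suppose first that $D$ is a Sylow $p$-subgroup. By lemma \ref{lattices}, the group $\cC(G)/\cI(G)$ is the direct sum of its block components. By part 3 of lemma \ref{green}, a character in a block $b'$ of $N$ has its class in the component of $(b')^G$. By Brauer's first main theorem, $(b')^G=B$ only for $b'=b$. So \eqref{blocks} is the $B$-component of proposition \ref{sylow}.

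In general put $K=O_{p'}(G)$. Choose $\theta\in\Irr(K)$ covered by $B$ such that the Fong--Reynolds correspondent $B_T$ of $B$ in $T=G_\theta$ has defect group $D$. If $T=G$, then $D$ is a Sylow $p$-subgroup by Fong's theorem (\cite{Nav}, theorem 10.20), and we are done. So let $T<G$, and let $b_T$ be the Brauer correspondent of $B_T$ in $N\cap T$.

Let $\theta^*\in\Irr(C_K(D))$ be the Glauberman correspondent of $\theta$ for the action of $D$. Since $\Br_D(e_\theta)=e_{\theta^*}$, the block $b_T$ covers $\theta^*$. The stabilizer of $\theta^*$ in $N$ is $N\cap T$. By the Fong--Reynolds theorem, $(b_T)^N$ has defect group $D$, and induction is a bijection from $\Irr(b_T)$ to $\Irr((b_T)^N)$. This block induces $B$, so it is $b$. Induction is also a bijection from $\Irr(B_T)$ to $\Irr(B)$. Now \eqref{blocks} follows from the same equality for $B_T$, by parts 1 and 2 of lemma \ref{multisets}.

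By parts 1 and 2 of lemma \ref{green}, a character $\psi\in\Irr(b)$ lies in $\cI(N)$ if and only if $\Ind_N^G\psi\in\cI(G)$. So \eqref{blocks} provides the bijection and the first congruence. The bijection preserves defects, hence heights. Applying $e_D\Res_N^G$ to the first congruence gives the second one.

By part 5 of lemma \ref{green}, no height zero character of $B$ or $b$ lies in $\cI(G)$ or $\cI(N)$. This gives (IRC) and (WIRC). A character of positive height either lies in the ideal or corresponds to a character of positive height. This gives (pRes) and (pInd).
\end{proof}

\begin{rmk}
Let $D$ be a Sylow $p$-subgroup, and let $x\in D$ lie in no other Sylow $p$-subgroup. The elements of $\cI(N)$ vanish at $xy$ for every $p'$-element $y\in C_G(x)$. So theorem \ref{positive} gives $\chi(xy)=\varepsilon_\chi\chi^*(xy)$, with one bijection and one choice of signs for all such $x$ and $y$. For odd $p$ and $y=1$ we recover the strong picky conjecture for $p$-solvable groups, proved by Moret\'o, Navarro and Rizo (see \cite{Mor}, and \cite{Sou} for an extension to subnormalizers). This is the closest earlier result that we know. Theorem \ref{positive} also constrains the values at elements that lie in several Sylow subgroups, and it is at such an element that the counterexample below occurs.
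\end{rmk}

\section{A counterexample in characteristic $2$}

From now on $p=2$. The quaternion group has an exceptional endotrivial module of dimension $3$, found by Dade, and $3\not\equiv\pm1\bmod 8$. This already makes (IRC) fail for $3^{1+2}\rtimes Q_8$, where the discrepancy is absorbed by characters of even degree. To defeat (WIRC), we move the same discrepancy from the identity to an involution at which all the local characters of even degree vanish.

\subsection{The group}

Let $r$ be a prime with $r\equiv\pm3\bmod8$. Let $V=\mathbb{F}_r^2\otimes\mathbb{F}_r^2$, with the symplectic form $\langle\,,\rangle$ that is the product of the determinant on the first factor and the dot product on the second. Take $Q_8\leq\SL_2(r)$, and let $D_8$ be the group of signed permutation matrices of size $2$. The group
\[
D=\{a\otimes c\mid a\in Q_8,\ c\in D_8\}
\]
preserves the form. It is extraspecial of order $32$, and its center and derived subgroup are generated by $z=-1$.

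Let $K=V\times\mathbb{F}_r$, with the product $(v,t)(v',t')=(v+v',t+t'+\frac12\langle v,v'\rangle)$, and let $Z$ be its center. The group $D$ acts on $K$ through the first coordinate. We put
\[
G=K\rtimes D .
\]
This is a solvable group of order $32r^5$, which is $7776$ for $r=3$. As $z$ fixes no nonzero vector, we have $C_K(D)=Z$ and $N=N_G(D)=Z\times D$.

Finally let $s=1\otimes\mathrm{diag}(1,-1)$. This involution satisfies $|C_V(s)|=r^2$ and $C_D(s)=Q_8\times\langle s\rangle$. Its conjugates in $N$ are $s$ and $zs$.

\begin{lem}\label{local}
Every element of $\cI(N)$ takes a value in $8\mathbb{Z}$ at $s$. Every irreducible character of $N$ of even degree vanishes at $s$, and every one of odd degree takes the value $\pm1$.
\end{lem}
\begin{proof}
The group $D$ has sixteen linear characters and one irreducible character of degree $4$, which vanishes outside $\langle z\rangle$. This gives the second sentence.

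Let $J\leq N$ have its Sylow $2$-subgroup $Q$ in $\cS(G,D)$, so that $J=(J\cap Z)\times Q$, and let $\xi\in\cC(J)$. For $x\in K\setminus Z$, the group $D\cap D^x=C_D(x)$ fixes a nonzero vector of $V$. Hence $z\notin Q$, and $Q$ is abelian. If $Q$ contains neither $s$ nor $zs$, then $\Ind_J^N\xi$ vanishes at $s$. Otherwise let $s'$ be the one that it contains. Then $Q\leq C_D(s)=Q_8\times\langle s\rangle$ and $Q\cap Q_8=1$, so $Q=\langle s'\rangle$. Therefore
\[
\Ind_J^N\xi\,(s)=\frac{|C_N(s)|}{|J|}\,\xi(s')=8\,|Z:J\cap Z|\,\xi(s'),
\]
and $\xi(s')$ is an integer because $s'$ is an involution.
\end{proof}

Let $\zeta$ be a nontrivial linear character of $Z$, and let $\theta$ be the unique irreducible character of $K$ above it. It has degree $r^2$, and it extends to a character $\chi\in\Irr(G)$ because $|K|$ and $|D|$ are coprime.

\begin{lem}\label{global}
We have $\chi(s)=\pm r$.
\end{lem}
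\begin{proof}
The character $\chi\bar\chi$ is afforded by the conjugation action of $G$ on $\mathbb{C}Ke_\theta$. This algebra has the basis $\{(v,0)e_\theta\mid v\in V\}$, which $D$ permutes as it permutes $V$. So $|\chi(s)|^2=|C_V(s)|=r^2$, and $\chi(s)$ is an integer.
\end{proof}

\subsection{Failure of the weak condition}

Let $\cC^+(N)$ be the span of the irreducible characters of $N$ of even degree.

\begin{prop}\label{failure}
The character $\chi$ has odd degree, and $\Res_N^G\chi$ is not congruent modulo $\cI(N)+\cC^+(N)$ to $0$, nor to $\pm\psi$ for any $\psi\in\Irr(N)$.
\end{prop}
\begin{proof}
By lemma \ref{local}, such a congruence would give $\chi(s)\equiv0$ or $\pm1\bmod8$. By lemma \ref{global} we have $\chi(s)\equiv\pm3\bmod8$.
\end{proof}

\begin{proof}[Proof of theorem \ref{negative}]
The character $\chi$ has height zero in a block with defect group $D$, and $e_D=1$. So proposition \ref{failure} with $r=3$ shows that (WIRC) fails for this block and in the block-free version.

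For the last statement, let $U$ be a faithful $\mathbb{F}_2G$-module and put $\Gamma=U\rtimes G$. This solvable group has a self-centralizing normal $2$-subgroup, so it has only one block. Its Sylow $2$-subgroup $UD$ has normalizer $UN$, and every member of $\cS(\Gamma,UD)$ has its image in $\cS(G,D)$.

Let $\pi\colon\cC(UN)\to\cC(N)$ be the projection on the characters that have $U$ in their kernel. It sends an irreducible character to itself or to $0$. It sends a character induced from a subgroup $J$ to one induced from $JU/U$, so it maps $\cI(UN)$ into $\cI(N)$. If $\Gamma$ satisfied (WIRC), we could apply $\pi$ to the congruence for the inflation of $\chi$ and obtain a congruence excluded by proposition \ref{failure}.
\end{proof}

\begin{rmk}
Stating the weak condition with induction instead of restriction does not repair it. Let $B$ be the block of $\chi$ and $b$ its Brauer correspondent. The only character of positive height in $B$ is the product of $\chi$ with the character of degree $4$ of $D$, and it vanishes at $s$. Suppose that $\Ind_N^G\psi\equiv\pm\chi\bmod\cI(G)+\cC^+(B)$ for some $\psi\in\Irr_0(b)$. Lemmas \ref{green} and \ref{local} would again give $\chi(s)\equiv\pm1\bmod 8$, which is false. On the other hand, our example does not disprove (pRes) or (pInd).
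\end{rmk}

\end{document}
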